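\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\dep}{\mathrm{deep}}
\DeclareMathOperator{\rk}{rk}

\title[Rough singular integrals below $L\log L$]{Weak type $(1,1)$ estimates below $L\log L$ for noncommutative rough singular integrals in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

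\begin{document}

\begin{abstract}
Cao, Li and Wu proved that operator-valued rough singular integrals are of weak type $(1,1)$ when the angular kernel belongs to $L\log L$. We show that in the plane the odd part of the kernel need only belong to $L(\log L)^{1/2}(\log\log L)^3$. For scalar functions, $L(\log L)^p$ suffices for every $p>1/3$. The main noncommutative tool is a least-squares substitute for a stopping time that depends on the direction.
\end{abstract}

\maketitle

\section{Introduction}

A function $\Omega\in L_1(S^{d-1})$ of mean zero defines the rough singular integral
\[
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^d}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\dd y .
\]
Let $\Omega_{\rm e}$ and $\Omega_{\rm o}$ be the even and odd parts of $\Omega$. Calder\'on and Zygmund \cite{CZ} obtained $L_p$ bounds, $1<p<\infty$, from two unequal hypotheses: $\Omega_{\rm e}\in L\log L$ and $\Omega_{\rm o}\in L_1$. The weak type $(1,1)$ theorems of Christ and Rubio de Francia \cite{CR} for $d=2$, and of Seeger \cite{Se} for all $d$, require $L\log L$ of both parts.

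For the even part the power of the logarithm cannot be lowered \cite{WZ,Bh}. For the odd part, Lai and Mi showed that integrability is not enough (see \cite[Section 1]{ZJ}). Zheng and Jiang \cite{ZJ} found an odd counterexample lying in $L(\log\log L)^q$ for all $q<1/2$, and they ask for which $p<1$ every odd kernel in $L(\log L)^p$ gives weak type $(1,1)$. The closest positive result concerns the scalar rough maximal operator, for which Chen, Ji and Wang \cite{CJW} proved that $L(\log L)^{1/2}(S^1)$ suffices.

The noncommutative endpoint theory began with Parcet \cite{Pa} and was simplified by Cadilhac, Conde-Alonso and Parcet \cite{CCP}. Lai \cite{La} treated rough kernels in $L(\log L)^{5/2}$. The condition $L\log L$ was reached by Cao, Li and Wu \cite{CLW} and by Hong, Wang, Wang and Xu \cite{HWWX}. Cao and Li \cite{CL} handled maximal truncations under the same condition.

Here we go below $L\log L$ when $d=2$. Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, and let $\A=L_\infty(\R^2)\overline\otimes\M$ with the product trace $\varphi$. Put $[0]_{p,q}=0$ and
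\[
[\Omega]_{p,q}=\int_{S^1}|\Omega|\,\Bigl(\log\Bigl(e+\frac{|\Omega|}{\|\Omega\|_1}\Bigr)\Bigr)^p\Bigl(\log\log\Bigl(e^e+\frac{|\Omega|}{\|\Omega\|_1}\Bigr)\Bigr)^q .
\]

\begin{theorem}\label{main}
Let $\Omega\in L_1(S^1)$ have mean zero, with $\Omega_{\rm e}\in L\log L$ and $\Omega_{\rm o}\in L(\log L)^{1/2}(\log\log L)^3$. Then $T_\Omega$ extends to a bounded map $L_1(\A)\to L_{1,\infty}(\A)$, and
\[
\|T_\Omega f\|_{1,\infty}\le C\bigl([\Omega_{\rm e}]_{1,0}+[\Omega_{\rm o}]_{1/2,3}\bigr)\|f\|_1
\]
with an absolute constant $C$.
\end{theorem}

\begin{theorem}\label{scalar}
If $\M=\mathbb C$ and $p>1/3$, the same conclusion holds with $[\Omega_{\rm o}]_{p,0}$ in place of $[\Omega_{\rm o}]_{1/2,3}$, and with $C$ depending only on $p$.
\end{theorem}

\begin{remark}
Theorem \ref{scalar} answers the question of \cite{ZJ} for $T_\Omega$ in the plane when $p>1/3$. To our knowledge, no exponent $p<1$ was known before, even for scalar functions. We do not determine the optimal condition: the range $0<p\le1/3$ remains open, and so does $1/3<p\le1/2$ for general $\M$. Our argument gives no improvement for $d\ge3$.
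\end{remark}

Both theorems come from a bound for odd kernels with $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$. Seeger's method, as developed in \cite{CLW}, disposes of all but $O(N)$ scales above each bad square. The triangle inequality on those scales gives the bound $N$. We stop the function a second time, in each direction separately, and use the triangle inequality on only $O(t)$ scales. For the other scales we split the kernel along $N/t$ generations of arcs, the average of $|\Omega|$ growing by $2^t$ from one generation to the next. Each generation costs a power of $\log N$, so the total is about $t+N/t$. In the scalar case the generations can be summed in $L_2$, which gives about $t+(N/t)^{1/2}$.

The second stopping involves rectangles of many eccentricities, and these do not form a filtration. In place of Cuculescu projections we use the minimizers of a quadratic functional (Lemma \ref{ridge}). Their dependence on the scale is controlled by Pythagoras' theorem.

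Several ingredients are borrowed. The first reduction rests on the estimates of \cite{CLW}. The recursion for the minimizers is an operator version of the formula for the conductance of a tree; compare \cite{Ly}. Lemma \ref{filter} follows an idea of Bourgain \cite{Bo}, and our dyadic expansions are of Rademacher--Menshov type. The proof in \cite{CJW} also selects rays in slope--intercept coordinates and separates an average in the slope from a part of mean zero.

Section \ref{pre} contains the preliminaries. Section \ref{proof} proves Theorem \ref{main} from three lemmas, which are established in Sections \ref{stop} and \ref{kern}. Section \ref{scal} treats the scalar case. Implicit constants are absolute, except that in the scalar bound they may depend on $\varepsilon$.

\section{Preliminaries}\label{pre}

\subsection{Noncommutative integration}
Write $d_\lambda(X)=\varphi(\one_{(\lambda,\infty)}(|X|))$, $\|X\|_{1,\infty}=\sup_\lambda\lambda d_\lambda(X)$ and $\rk X=d_0(X)$. The rank is subadditive, and $\rk(X-eXe)\le2\varphi(1-e)$ for a projection $e$. Set
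\[
\cN(X)=\inf\{\|U\|_2^2+\|V\|_1+\rk Y:\ X=U+V+Y\}.
\]
Then $d_1(X)\lesssim\cN(X)$ and $\cN(X+X')\le2\cN(X)+2\cN(X')$. For a complex measure $\sigma$ and operator-valued $g,g'$, the column H\"older inequality \cite[Lemma 2.2]{CLW} gives
\begin{equation}\label{holder}
\Bigl\|\int gg'^*\dd\sigma\Bigr\|_2^2\le\Bigl\|\int gg^*\dd|\sigma|\Bigr\|_p\Bigl\|\int g'g'^*\dd|\sigma|\Bigr\|_q,\qquad(p,q)=(\infty,1)\text{ or }(2,2).
\end{equation}
Part (i) of the next lemma is the inequality of Stein and N.~Weiss \cite{SW}.

\begin{lemma}\label{weak}
\begin{enumerate}
\item[(i)] If $\gamma_i>0$ and $\sum\gamma_i\le1$, then $\|\sum X_i\|_{1,\infty}\lesssim\sum\log(e/\gamma_i)\|X_i\|_{1,\infty}$.
\item[(ii)] If $0<\gamma<\Gamma$, then $X=U+V$ with $\|U\|_2^2\le2\gamma\|X\|_{1,\infty}$ and $\|V\|_1\le\log(e\Gamma/\gamma)\|X\|_{1,\infty}+\Gamma^{-1}\|X\|_2^2$.
\item[(iii)] If $\|X\|_{1,\infty}\le c$ and $\rk X\le Kc$ with $K\ge2$, then $X=V+Y$ with $\|V\|_1+\rk Y\lesssim c\log K$.
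\end{enumerate}
\end{lemma}

\begin{proof}
Integration of the distribution function gives $\|X\one_{(\gamma,\Gamma]}(|X|)\|_1\le\log(e\Gamma/\gamma)\|X\|_{1,\infty}$. For (i), cut the spectrum of $|X_i|$ at $\gamma_i\lambda$ and $\lambda$. The low parts have a sum of operator norm at most $\lambda$, the middle parts are bounded in $L_1$, and the high parts have rank at most $\|X_i\|_{1,\infty}/\lambda$. This bounds $d_{2\lambda}(\sum X_i)$. For (ii) cut at $\gamma$ and $\Gamma$. For (iii) cut at $1/K$ and $1$.
\end{proof}

Call a Fourier multiplier \emph{standard} if, in some linear coordinates, its symbol satisfies $|\partial^\alpha p(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. The constants $C_\alpha$ will always be absolute.

\begin{lemma}\label{filter}
A standard multiplier $P$ maps $L_1(\A)$ to $L_{1,\infty}(\A)$ with norm $O(1)$. For $V\in L_1(\A)$ and $K\ge2$ one can write $PV=PG+V'+Y$ with
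\[
\|G\|_2^2\lesssim K^{-1}\|V\|_1,\qquad\|V'\|_1+\rk Y\lesssim\log K\,\|V\|_1 .
\]
\end{lemma}

\begin{proof}
The statement is invariant under linear changes of variables. The weak type is \cite[Theorem A]{CCP}. Its proof, at height $1/K$, produces a good part $G$ and a projection $\zeta$ with
\[
\|G\|_1+K\|G\|_2^2+K^{-1}\varphi(1-\zeta)+\|\zeta P(V-G)\zeta\|_1\lesssim\|V\|_1 .
\]
This is shown for positive, bounded, compactly supported $V$, and it extends to all $V$ by summing a rapidly convergent series. Now apply Lemma \ref{weak}(iii) to $P(V-G)-\zeta P(V-G)\zeta$.
\end{proof}

\subsection{Directional kernels}\label{dir}
Let $N$ be a large integer and $L$ the power of two in $[20N,40N)$. The sets $I_\beta=[\beta L,(\beta+1)L)\cap\Z$ are called \emph{blocks}, and $\beta$ always ranges over a finite set. Let $e_\theta=(1,\theta)$. We consider an odd $\Omega$ with $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$, carried by the directions $\pm e_\theta$, $0\le\theta<1$. Put
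\[
\omega(\theta)=\Omega(e_\theta/|e_\theta|)\,|e_\theta|^{-2},\qquad\dd\mu=|\omega|\dd\theta .
\]
Norms of functions $F(y,\theta)$ are taken in $\widetilde\A=L_\infty(\R^2\times[0,1),\dd y\dd\mu)\overline\otimes\M$.

Fix $\rho\in C_c^\infty(1/2,2)$, the square of a nonnegative smooth function, with $\sum_j\rho(2^{-j}s)=1$ for $s>0$. Let $K_j(x)=\rho(2^{-j}|x|)\Omega(x/|x|)|x|^{-2}$ and $\psi(s)=\rho(|s|)/s$. Since $\psi$ and $\Omega$ are odd, polar coordinates give
\begin{equation}\label{L2}
\sum_j|\widehat K_j(\xi)|\lesssim\|\Omega\|_1\sup_s\sum_j|\widehat\psi(2^js)|\lesssim\|\Omega\|_1 .
\end{equation}
Define
\[
D_j^\theta f(x)=\int f(x-2^jse_\theta)\psi(s)\dd s,\qquad T_jF=\int_0^1\omega(\theta)D_j^\theta F(\cdot,\theta)\dd\theta,\qquad T_I=\sum_{j\in I}T_j .
\]
On functions independent of $\theta$, $T_j$ is convolution with $\rho(2^{-j}|x_1|)\Omega(x/|x|)|x|^{-2}$.

For a dyadic interval $A\subset[0,1)$ with left endpoint $\theta_A$ and parent $\widehat A$, set
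\[
R_{j,A}=\{|z_1|\le2^j,\ |z_2-\theta_Az_1|\le2^j|A|\},\quad\xi^A=(\xi_1+\theta_A\xi_2,|A|\xi_2),\quad F_A=\int_A\omega F\dd\theta .
\]
If $A\subset J$ and $u\le j$, then
\begin{equation}\label{area}
R_{j,A}\subset R_{j,J},\qquad|R_{j,A}+R_{u,J}|\lesssim2^j(2^j|A|+2^u|J|).
\end{equation}
Let $\chi_A\ge0$ be the affine copy of a fixed smooth bump, of integral one and supported in the middle half of $A$. Put $T_{j,A}=\int\chi_A(\theta)D_j^\theta\dd\theta$. Its kernel is a smooth $L_1$-normalized bump on $2R_{j,A}$. Its symbol is $m(2^j\xi^A)$ for a fixed Schwartz function $m$ with $m(0)=0$. Hence $\sum_jc_jT_{j,A}$ is standard whenever $|c_j|\le1$. Moreover,
\begin{equation}\label{step}
T_{j,A}-T_{j,\widehat A}\ \text{ has symbol }\ \widetilde m(2^j\xi^{\widehat A}),\qquad\widetilde m(\eta_1,0)=0,
\end{equation}
where $\widetilde m$ is one of two fixed Schwartz functions.

\subsection{The Calder\'on--Zygmund reduction}

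\begin{lemma}\label{blocks}
Let $f\ge0$ be bounded, compactly supported and constant on the dyadic squares of some size, with $\|f\|_1\le4$. There are bounded $h_\beta\ge0$ with $\sum_\beta\|h_\beta\|_1\lesssim1$ and
\[
\cN\Bigl(\sum_\beta\sum_{j\in I_\beta}(K_j*f-T_jh_\beta)\Bigr)\lesssim1 .
\]
Moreover, every dyadic square $Q$ of side at least $2^{(\beta+1)L}$ satisfies
\begin{equation}\label{pack}
\sum_{\beta'\le\beta}\int_Qh_{\beta'}\lesssim L|Q| .
\end{equation}
\end{lemma}

\begin{proof}
We use the decomposition of \cite{CLW} at height $1$. It gives orthogonal projections $p_k$, constant on dyadic squares of side $2^{-k}$, a projection $\zeta$, and a finite sum $f=g+\sum_{k\le r}\delta_{k,r}$. In the notation of that paper, $\delta_{k,k}=b_{\mathrm d,k}$ and $\delta_{k,k+\ell}=b_{k,\ell}+g_{k,\ell}$. The following facts are proved there.
\begin{enumerate}
\item[(a)] $\|g\|_2^2+\varphi(1-\zeta)+\sum_k\varphi(fp_k)\lesssim1$, and the average of $p_kfp_k$ on a dyadic square of side $2^{-k}$ is at most $4p_k$ (Lemmas 2.8 and 2.10, Theorem 2.9).
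\item[(b)] $\zeta(K_j*\delta_{k,r})\zeta=0$ if $j+k<100$ (Lemma 2.11).
\item[(c)] For $100\le s'\le s$ and any finite $I\subset\Z$, one has $\sum_{j\in I}K_j*\delta_{s'-j,s-j}=U+V$ with $\|U\|_2+\|V\|_1\lesssim s2^{-s/4}\|\Omega\|_\infty$ (Lemmas 2.6, 2.13, 3.1, 3.3 and 3.4).
\item[(d)] If $P=\sum_{k_1\le k\le k_2}p_k$, then $\|\sum_{k_1\le k\le r\le k_2}\delta_{k,r}-PfP\|_2^2\lesssim\varphi(fP)$ (identity (5.1), the $L_2$ estimate following it, and (a)).
\end{enumerate}
Take $k_1=-(\beta+1)L$, $k_2=-(\beta-1)L$ and $h_\beta=PfP$. Each $k$ lies in at most three of these ranges, and $PfP\le(2L+1)\sum_{k_1\le k\le k_2}p_kfp_k$. Thus (a) gives $\sum\|h_\beta\|_1\lesssim1$ and \eqref{pack}.

Compress by $\zeta$ and let $j\in I_\beta$. By (b), all terms with $j+k<100$ vanish, including those with $k<k_1$. The other terms with $r>k_2$ have $s=j+r>L$, and (c) bounds their total by $\sum_{s>L}s^22^{N-s/4}\lesssim1$. By \eqref{L2} and Cauchy--Schwarz on the Fourier side, $g$ and the errors in (d) contribute $O(1)$ in $L_2$. Finally, the kernels of $\sum_{j\in I_\beta}K_j$ and $T_{I_\beta}$ differ by $O(1)$ in $L_1$, because the cutoffs telescope.
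\end{proof}

\subsection{A decomposition of the kernels}
Let $t$ be an integer with $N^{1/3}\le t\le N$, and let $n=\lfloor N/t\rfloor$. Changing $\omega$ by $O(1/N)$ in $L_1$ changes $\sum_\beta T_{I_\beta}h_\beta$ by $O(1)$ in $L_1$. We may therefore assume the conclusion of the next lemma.

\begin{lemma}\label{corona}
After such a change, which keeps $\|\omega\|_1\le1$, there are finite families $\cS_0=\{[0,1)\}$, $\cS_1,\dots,\cS_n$, $\cS_{n+1}=\emptyset$, each consisting of disjoint dyadic intervals, with the following properties. Put $w_J=2^{kt}|J|$ for $J\in\cS_k$.
\begin{enumerate}
\item[(i)] $\mu(J)\le2w_J$ and $\sum_{J\in\cS_k}w_J\le1$. Each $J'\in\cS_{k+1}$ lies in some $J\in\cS_k$, and $|J'|\le2^{1-t}|J|$. We call $J'$ a \emph{child} of $J$.
\item[(ii)] $\mu(A)\le2^{(k+1)t+1}|A|$ for every dyadic $A\subset J\in\cS_k$ that is not strictly contained in a child of $J$.
\item[(iii)] $\#\{J\in\cS_k:\operatorname{dist}(\vartheta,J)\le\Lambda|J|\}\lesssim N^2\Lambda^{3/2}$ for all $\vartheta\in\R$ and $\Lambda\ge1$.
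\end{enumerate}
For an integer $q\ge1$, the families $(\cS_{qk})_k$ have the same properties with $qt$ in place of $t$.
\end{lemma}

\begin{proof}
Replace $\omega$ by a close dyadic conditional expectation. For $k\ge1$ let $\cS_k$ consist of the maximal dyadic $J$ with $\mu(J)>2^{kt}|J|$. Then (i) and (ii) hold, also for the subsequences. For $J\in\cS_k$ put
\[
\delta(J)=\sum_{J'\in\cS_k,\ |J'|\ge|J|}\bigl(1+\operatorname{dist}(J,J')/|J'|\bigr)^{-3/2}.
\]
Summing in $J$ first gives $\sum_{J\in\cS_k}w_J\delta(J)\lesssim\sum_{J'\in\cS_k}w_{J'}\le1$. So the intervals with $\delta(J)>N^2$ have total $\mu$-measure $O(1/N)$. Set $\omega=0$ on them, and discard them together with their descendants. Properties (i) and (ii) persist. If $J$ is the shortest interval counted in (iii), then each counted interval contributes at least $(1+2\Lambda)^{-3/2}$ to $\delta(J)$. This proves (iii).
\end{proof}

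Suppose each $J\in\cS_k$ is cut into equal dyadic intervals $A$. With $\vartheta=-\xi_1/\xi_2$ we have $\xi_1^A/\xi_2^A=(\theta_A-\vartheta)/|A|$, so (iii) yields
\begin{equation}\label{marc}
\sum_A\frac{|\xi^A_2|^2}{|\xi^A|^2}\lesssim\sum_{J\in\cS_k}\bigl(1+\operatorname{dist}(\vartheta,J)/|J|\bigr)^{-2}\lesssim N^2 .
\end{equation}

The \emph{pieces} of $J\in\cS=\bigcup_k\cS_k$ are its dyadic subintervals of length
\[
2^{-i_J}|J|:=2^{-3L}\min(|J|,2^{-L}).
\]
Thus $3L\le i_J\le4L$. Let $\cP_i(J)$ be the partition of $J$ into its children of length at least $2^{-i}|J|$ and the remaining dyadic intervals of length $2^{-i}|J|$. A piece $\nu$ is \emph{free} if it is not contained in a child. For a free piece, let $\nu^\circ$ be the part of $\nu$ outside the children $J'\subset\nu$, and put
\[
F^\nu=\omega F\one_{\nu^\circ}+\sum_{J'\subset\nu}\chi_{J'}F_{J'}-\chi_\nu F_\nu .
\]
This function has integral zero in $\theta$. Define
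\begin{align*}
T_j^{\tp}F&=T_{j,[0,1)}F_{[0,1)}+\sum_{J\in\cS}\ \sum_{A\in\cP_{4t}(J)}(T_{j,A}-T_{j,J})F_A,\\
T_j^{\md}F&=\sum_{J\in\cS}\ \sum_{4t\le i<i_J}\ \sum_{A\in\cP_{i+1}(J)\setminus\cP_i(J)}(T_{j,A}-T_{j,\widehat A})F_A,\\
T_j^{\dep}F&=\sum_{J\in\cS}\ \sum_{\nu\text{ free piece of }J}\int D_j^\theta F^\nu(\cdot,\theta)\dd\theta .
\end{align*}
The terms belonging to one $J$ add up to $T_j(F\one_{J\setminus\bigcup J'})+\sum_{J'}T_{j,J'}F_{J'}-T_{j,J}F_J$, where $J'$ runs over the children of $J$. Summing in $J$ gives $T_j=T_j^{\tp}+T_j^{\md}+T_j^{\dep}$.

\section{Proof of the main theorem}\label{proof}

\begin{proposition}\label{key}
Let $\Omega$ be odd, with $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$, $N\ge2$. Then
\[
\|T_\Omega f\|_{1,\infty}\lesssim N^{1/2}\log^{5/2}N\,\|f\|_1 .
\]
If $\M=\mathbb C$, then $\|T_\Omega f\|_{1,\infty}\lesssim N^{1/3+\varepsilon}\|f\|_1$ for every $\varepsilon>0$.
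\end{proposition}

We may assume that $N$ is large. After splitting $\Omega$ into four parts and applying symmetries of the square, we may assume that it is as in Subsection \ref{dir}. By \eqref{L2} and approximation in $L_2$, it suffices to treat finitely many blocks, and functions $f\ge0$ that are bounded, compactly supported and dyadically piecewise constant. By homogeneity it suffices to estimate $d_1$, and after a dyadic dilation $1\le\|f\|_1\le4$. By Lemma \ref{blocks}, our task is to bound $\cN(X)$, where
\begin{equation}\label{X}
X=\sum_\beta T_{I_\beta}h_\beta .
\end{equation}
The scalar bound is proved in Section \ref{scal}. Until then we take $t=\lceil N^{1/2}\log^{5/2}N\rceil$.

\subsection{Three lemmas}

\begin{lemma}\label{factors}
There are a projection $e\in\A$ with $\varphi(1-e)\lesssim1$ and, for each $\beta$, elements $b_u\in L_2(\widetilde\A)$, $(\beta-1)L\le u\le(\beta+1)L$, with the following properties.
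\begin{enumerate}
\item[(i)] $\|\one_Ab_u\|_2^2\le\mu(A)\|h_\beta\|_1$ for $A\subset[0,1)$, and $\sum_i\|b_{u_{i+1}}-b_{u_i}\|_2^2\le2\|h_\beta\|_1$ for every increasing sequence $(u_i)$.
\item[(ii)] $\|e\,T_j(h_\beta-b_{j-10}b_{j-10}^*)\,e\|_1\lesssim N^{-1}\|h_\beta\|_1$ for $j\in I_\beta$.
\end{enumerate}
\end{lemma}

The next two lemmas refer to the $b_u$ constructed in Section \ref{stop}, which depend on $\omega$ only through $|\omega|$. The symbol $b_{j-\ell}$ always refers to the block containing $j$. Let $\ell\in\{10,4t\}$ and $F_j=b_{j-4t}b_{j-\ell}^*$.

\begin{lemma}\label{top}
$\cN\bigl(\sum_jT_j^{\tp}F_j\bigr)\lesssim(N/t)\log^5N$.
\end{lemma}

\begin{lemma}\label{rest}
$\bigl\|\sum_j(T_j^{\md}+T_j^{\dep})F_j\bigr\|_2\lesssim1$.
\end{lemma}

\subsection{The operator-valued bound in Proposition \ref{key}}
By Lemma \ref{factors}(ii) we may replace $X$ by $\sum_jT_j(b_{j-10}b_{j-10}^*)$. With $\Delta_j=b_{j-10}-b_{j-4t}$,
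\[
b_{j-10}b_{j-10}^*=\Delta_j\Delta_j^*+b_{j-4t}b_{j-10}^*+b_{j-10}b_{j-4t}^*-b_{j-4t}b_{j-4t}^* .
\]
Apply Lemma \ref{factors}(i) to each residue class of $j$ modulo $4t$. This gives $\sum_j\|T_j(\Delta_j\Delta_j^*)\|_1\lesssim\sum_j\|\Delta_j\|_2^2\lesssim t$. The other three terms are covered by Lemmas \ref{top} and \ref{rest}; for the middle one, take adjoints and replace $\omega$ by $\overline\omega$. Hence
\[
\cN(X)\lesssim t+(N/t)\log^5N\lesssim N^{1/2}\log^{5/2}N .
\]

\subsection{Completion of the proofs of Theorems \ref{main} and \ref{scalar}}
By \cite[Theorem 1.1]{CLW}, $\|T_{\Omega_{\rm e}}f\|_{1,\infty}\lesssim[\Omega_{\rm e}]_{1,0}\|f\|_1$. So let $\Omega$ be odd with $\|\Omega\|_1=1$. Let $\Omega_0$ be its restriction to $\{|\Omega|\le2\}$, and $\Omega_i$ its restriction to $\{2^{2^{i-1}}<|\Omega|\le2^{2^i}\}$ for $i\ge1$. Put $c_i=\|\Omega_i\|_1+2^{-2^i}$. Proposition \ref{key} applies to $\Omega_i/c_i$ with $N=2^{i+1}$.

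For $f\in L_1\cap L_2$, the series $\sum_iT_{\Omega_i}f$ converges to $T_\Omega f$ in $L_2$ by \eqref{L2}. Lemma \ref{weak}(i) with $\gamma_i=(i+2)^{-2}$ gives
\[
\|T_\Omega f\|_{1,\infty}\lesssim\sum_ic_i2^{i/2}(i+1)^{5/2}\log(i+2)\,\|f\|_1\lesssim[\Omega]_{1/2,3}\|f\|_1 .
\]
Density proves Theorem \ref{main}. The scalar bound with $\varepsilon<p-1/3$ gives Theorem \ref{scalar} in the same way. \qed

\section{Proof of the stopping lemma}\label{stop}

\subsection{Cells}
Fix $\beta$, write $h=h_\beta$, and let $(\beta-1)L\le u\le(\beta+1)L$. Let $\{y_1\}\in[0,2^{(\beta+1)L})$ be the residue of $y_1$ modulo $2^{(\beta+1)L}$, and put
\[
c(y,\theta)=y_2-\theta\{y_1\}-c_0,
\]
where $c_0$ is chosen below. A \emph{$(u,J)$-cell} is a set of pairs $(y,\theta)$ on which $y_1$ and $c$ range over dyadic intervals of lengths $2^u$ and $2^u|J|$, and $\theta$ ranges over a piece $\nu$ of $J$. Its measure is $4^u|J|\mu(\nu)$. Intervals of $\mu$-measure zero are ignored throughout.

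Put $\rho_J=2^{(\beta+1)L}|\nu|\le2^{-L}2^{(\beta-1)L}|J|$. As $\theta$ varies in $\nu$, $c(y,\theta)$ varies by at most $\rho_J$. So the $y$-coordinates of two points of a cell differ by an element of $3R_{u,J}$. Consequently, for $E\subset\R^2$,
\begin{equation}\label{cover}
\text{the $(u,J)$-cells meeting $E\times\nu$ lie in }(E+3R_{u,J})\times\nu .
\end{equation}

Call $(y,\theta)$ \emph{interior} if $\operatorname{dist}(c(y,\theta),2^{(\beta-1)L}|J|\Z)>2\rho_J$ for every $J\in\cS$ containing $\theta$. Let $a=h^{1/2}$ at interior points and $a=0$ elsewhere. Averaging over $c_0\in[0,2^{(\beta+1)L})$ shows that we can fix $c_0$ with
\begin{equation}\label{interior}
\|h-aa^*\|_1\le4(n+1)2^{-L}\|h\|_{L_1(\A)} .
\end{equation}

Let $\mathcal F_{u,k}$ be the $\sigma$-algebra generated by the $(u,J)$-cells, $J\in\cS_k$, together with all measurable sets on which $\theta\notin\bigcup\cS_k$. It increases with $k$, and also when $u$ decreases. Let $\E_k$ be the corresponding conditional expectation on $\widetilde\A$, so that $\E_{n+1}$ is the identity.

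\subsection{A least-squares problem}
Put $w_k=N^{-5}\sum_{J\in\cS_k}w_J\one_J(\theta)$. Starting from $\alpha_{n+1}=aa^*$ and $r_{n+1}=1$, define for $k=n,\dots,0$
\[
\alpha_k=\E_k\Bigl(\alpha_{k+1}r_{k+1}+\frac h{n+1}\Bigr),\qquad r_k=(1+w_k\alpha_k)^{-1}.
\]
Set $z_{-1}=1$, $z_k=r_0r_1\cdots r_k$, and $b_u=z_na$.

\begin{lemma}\label{ridge}
The $b_u$ satisfy Lemma \ref{factors}(i). Moreover:
\begin{enumerate}
\item[(a)] $\E_{k+1}(b_ub_u^*)\le2\,\E_{k+1}(z_khz_k^*)$ for $-1\le k\le n$;
\item[(b)] $w_k\E_k(z_khz_k^*)\le(n+1)\,z_{k-1}(1-r_k)z_{k-1}^*\le n+1$;
\item[(c)] $1-r_k\le2w_k\E_kh$, and $(1-r_l\cdots r_k)(1-r_l\cdots r_k)^*\le2(n+1)\sum_{i=l}^kw_i\E_ih$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\le\alpha_kr_k\le\alpha_k$, induction gives $(n+1)^{-1}\E_kh\le\alpha_k\le2\E_kh$ for $k\le n$. Put $a_k=r_k\cdots r_na$ and $a_{n+1}=a$. Downward induction gives $\E_k(a_ka_k^*)\le r_k\alpha_kr_k\le\alpha_kr_k$. As $b_u=z_ka_{k+1}$, this proves (a). Assertion (b) follows from $w_kr_k\alpha_kr_k=(1-r_k)r_k\le1-r_k$. For (c), use $(1-r_i)^2\le1-r_i\le w_i\alpha_i$ and
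\[
1-r_l\cdots r_k=\sum_{i=l}^k(1-r_i)r_{i+1}\cdots r_k .
\]

The first bound in Lemma \ref{factors}(i) holds because $z_n$ is a contraction. For the second, consider bounded $Z_0,\dots,Z_n$, with $Z_{-1}=1$, such that $Z_k$ is $\mathcal F_{u,k}$-measurable and $Z_k=Z_{k-1}$ where $w_k=0$. Put
\[
\mathcal E(Z)=\|Z_na\|_2^2+\frac1{n+1}\sum_{k=0}^n\|Z_kh^{1/2}\|_2^2+\sum_{k=0}^n\|w_k^{-1/2}(Z_k-Z_{k-1})\|_2^2 .
\]
Completing the square gives
\[
\|Z_k\alpha_k^{1/2}\|_2^2+\|w_k^{-1/2}(Z_k-Z_{k-1})\|_2^2=\|Z_{k-1}(\alpha_kr_k)^{1/2}\|_2^2+\|w_k^{-1/2}(Z_k-Z_{k-1}r_k)r_k^{-1/2}\|_2^2 .
\]
Using this for $k=n,\dots,0$ shows that $(z_k)$ minimizes $\mathcal E$. Taking $Z_k=1$ shows that the minimum $\mathcal E_u$ lies in $[0,2\|h\|_{L_1(\A)}]$.

The functional does not depend on $u$, and it is the squared Hilbert norm of an affine function of $Z$. If $u'<u$, the minimizer for $u$ is admissible for $u'$. Pythagoras' theorem then gives $\|b_u-b_{u'}\|_2^2\le\mathcal E_u-\mathcal E_{u'}$, and these differences telescope.
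\end{proof}

By (a) and (b), the average of $b_ub_u^*$ on a $(u,J)$-cell is $O(N^6/w_J)$. Let $A\subset A'\subset J$ be dyadic intervals, with $A$ a union of pieces of $J$, and let $u\le j$. Then \eqref{cover} and \eqref{area} give
\begin{equation}\label{avg}
\frac1{|R_{j,A'}|}\int_{x+R_{j,A'}}\int_Ab_ub_u^*\dd\mu\dd y\lesssim N^6\frac{\mu(A)}{w_J}\Bigl(1+2^{u-j}\frac{|J|}{|A'|}\Bigr)\qquad(x\in\R^2).
\end{equation}

\begin{proof}[Proof of Lemma \ref{factors}(ii)]
Set
\[
W(x)=\sum_\beta\sum_{j\in I_\beta}\sum_{J\in\cS}\frac{w_J}{|R_{j,J}|}\int_{x+3R_{j,J}}h_\beta,\qquad e=\one_{[0,N^2]}(W).
\]
Then $\|W\|_1\lesssim L(n+1)$, so $\varphi(1-e)\lesssim1$. Let $u=j-10$ and $y=x-2^jse_\theta$ with $|s|\le2$. By \eqref{cover}, $\sum_kw_k\E_kh(y,\theta)\lesssim N^{-5}W(x)$. Lemma \ref{ridge}(c) now gives $\|e(x)(1-z_n(y,\theta))\|_\infty\lesssim N^{-1}$. The conclusion follows from \eqref{interior} and the identity
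\[
aa^*-b_ub_u^*=(1-z_n)aa^*+b_ua^*(1-z_n)^* .\qedhere
\]
\end{proof}

\section{Proofs of the kernel lemmas}\label{kern}

Write $g_j=b_{j-4t}$ and $g_j'=b_{j-\ell}$, so that $F_j=g_jg_j'^*$.

\subsection{Proof of Lemma \ref{top}}
Fix $\beta$ and write $h=h_\beta$. For $A\in\cP_{4t}(J)$ put
\[
X_A=\sum_{j\in I_\beta}(T_{j,A}-T_{j,J})(F_j)_A,\qquad X_{J,\beta}=\sum_{A\in\cP_{4t}(J)}X_A .
\]

\emph{Step 1: a weak type bound.} For dyadic $I\subsetneq I_\beta$ let $g^I=g_{\min I}-g_{\min\widehat I}$, and let $g^{I_\beta}=g_{\min I_\beta}$. Then $g_j=\sum_{I\ni j}g^I$. By Lemma \ref{factors}(i), $\sum_{|I|=2^p}\|g^I\|_2^2\le2\|h\|_1$ for each $p$. Expand $g_j'$ in the same way.

Consider the part of $X_A$ coming from $g^I$ and $g'^{I'}$ with $|I|=2^p\le|I'|=2^q$; the other case is symmetric. Fix $I'$, list its subintervals of length $2^p$ as $I_1,\dots,I_M$, and let $\epsilon=\exp(2\pi\sqrt{-1}/M)$. With $S_i=\sum_{j\in I_i}(T_{j,A}-T_{j,J})$,
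\[
\sum_iS_i\bigl(g^{I_i}(g'^{I'})^*\bigr)_A=\frac1M\sum_{l=1}^M\Bigl(\sum_i\epsilon^{-il}S_i\Bigr)\Bigl(\Bigl(\sum_i\epsilon^{il}g^{I_i}\Bigr)(g'^{I'})^*\Bigr)_A .
\]
Each operator on the right is a difference of two standard multipliers. The functions on which they act have mean $L_1$ norm at most $(\sum_i\|\one_Ag^{I_i}\|_2^2)^{1/2}\|\one_Ag'^{I'}\|_2$. Altogether $X_A$ has $O(N^2)$ such terms. By Lemmas \ref{filter} and \ref{weak}(i),
\[
\|X_A\|_{1,\infty}\lesssim\log N\sum_{p,q}\Bigl(\sum_{|I|=2^p}\|\one_Ag^I\|_2^2\Bigr)^{1/2}\Bigl(\sum_{|I'|=2^q}\|\one_Ag'^{I'}\|_2^2\Bigr)^{1/2}.
\]
The intervals $A$ arising from one family $\cS_k$ are disjoint. The sum of $\|X_A\|_{1,\infty}$ over them is therefore $O(\log^3N\,\|h\|_1)$.

\emph{Step 2: splitting by height.} Since $|A|\ge2^{-4t}|J|$, \eqref{holder} and \eqref{avg} give $\|X_A\|_2^2\lesssim N^8\mu(A)^2w_J^{-1}\|h\|_1$. Apply Lemma \ref{weak}(ii) with $\gamma_A=N^{-20}\mu(A)/w_J$ and $\Gamma=N^{28}\gamma_A$. Sum the $L_2$ parts by Cauchy--Schwarz, using $\sum_A\gamma_A\le2N^{-20}$. We obtain $X_{J,\beta}=U+V$ with
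\[
N^{20}\|U\|_2^2+\|V\|_1\lesssim c_{J,\beta}:=\log N\sum_{A\in\cP_{4t}(J)}\|X_A\|_{1,\infty}+\mu(J)\|h\|_1 .
\]
By Step 1, $\sum_{J,\beta}c_{J,\beta}\lesssim(n+1)\log^4N$.

\emph{Step 3: orthogonality.} Write $T_{j,A}-T_{j,J}$ as a sum of at most $4t$ operators of the form \eqref{step}. Let $\phi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Replace each $\widetilde m(\eta)$ by
\[
\widetilde m(\eta)\,\phi(N^{-2}|\eta|)\,\bigl(1-\phi(N^2\eta_2)\bigr).
\]
As $\widetilde m/\eta_2$ is a Schwartz function, this changes the kernel by $O(N^{-2})$ in $L_1$. Hence $X_{J,\beta}=X'+X''$, where $\|X''\|_1\lesssim\mu(J)\|h\|_1$ and $X'$ has spectrum in
\[
|\xi_1^J|\le3N^4|\xi_2^J|,\qquad2^{-(\beta+2)L}\le|\xi_2^J|\le2^{-(\beta-1)L}.
\]
Thus $PX'=X'$ for the standard multiplier $P=P_{J,\beta}$ with symbol
\[
\phi\Bigl(\frac{\xi_1^J}{3N^4\xi_2^J}\Bigr)\Bigl[\phi\bigl(2^{(\beta-1)L}\xi_2^J\bigr)-\phi\bigl(2^{(\beta+2)L+1}\xi_2^J\bigr)\Bigr].
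\]
It follows that $X_{J,\beta}=X''+PU+P(V-X'')$. Lemma \ref{filter} with $K=N^{20}$ turns this into
\[
X_{J,\beta}=P_{J,\beta}G_{J,\beta}+V'+Y,\qquad\|G_{J,\beta}\|_2^2\lesssim N^{-20}c_{J,\beta},\qquad\|V'\|_1+\rk Y\lesssim c_{J,\beta}\log N .
\]
By Lemma \ref{corona}(iii), each $\xi$ lies in the supports of $O(N^9)$ of the symbols. So $\|\sum P_{J,\beta}G_{J,\beta}\|_2\lesssim1$, and $\cN(\sum X_{J,\beta})\lesssim(n+1)\log^5N$.

The term $\sum_jT_{j,[0,1)}(F_j)_{[0,1)}$ is treated in the same way with $A=J=[0,1)$. In Step 3 one uses $m(0)=0$, replaces $\eta_2$ and $\xi_2^J$ by $|\eta|$ and $|\xi|$, and omits the first factor in the symbol of $P$. \qed

\subsection{Proof of Lemma \ref{rest}: the middle part}
Let $\widehat\kappa_{j,A}(\xi)=(1+|2^j\xi^A|^2)^{-2}$. The Bessel kernel $\kappa_{j,A}$ is positive, and it is dominated by a summable combination of averages over translates of $R_{j,A}$. Fix $k$ and $i$, and let $A$ run over $\cP_{i+1}(J)\setminus\cP_i(J)$ for those $J\in\cS_k$ with $i<i_J$. We have $|\widetilde m(\eta)|\lesssim|\eta_2|(1+|\eta|)^{-6}$ and
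\[
\sum_j|2^j\eta_2|^2(1+|2^j\eta|)^{-4}\lesssim|\eta_2|^2/|\eta|^2 .
\]
So Cauchy--Schwarz, \eqref{marc} and Plancherel's theorem give, for arbitrary $F_j$,
\begin{equation}\label{mid}
\Bigl\|\sum_{j,A}(T_{j,A}-T_{j,\widehat A})(F_j)_A\Bigr\|_2^2\lesssim N^2\sum_{j,A}\|\kappa_{j,\widehat A}*(F_j)_A\|_2^2 .
\end{equation}
Let $i\ge4t$. By \eqref{avg} and Lemma \ref{corona}(ii),
\[
\Bigl\|\kappa_{j,\widehat A}*\int_Ag_jg_j^*\dd\mu\Bigr\|_\infty\lesssim N^6\,\frac{2^t|A|}{|J|}\cdot\frac{2^{-4t}|J|}{|A|}=N^62^{-3t}.
\]
By \eqref{holder}, the right side of \eqref{mid} is $O(N^82^{-3t}\sum_j\|g_j'\|_2^2)=O(N^92^{-3t})$. There are $O(N^2)$ pairs $(k,i)$, so $\|\sum_jT_j^{\md}F_j\|_2\lesssim1$.

\subsection{Proof of Lemma \ref{rest}: the deep part}
Fix $k$, and let $\nu$ run over the free pieces of the intervals $J\in\cS_k$.

\emph{Step 1: reduction to positive operators.} For $H\ge0$ and $\theta\in\nu$ put
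\[
H^\sharp=|\omega|H\one_{\nu^\circ}+\sum_{J'\subset\nu}\chi_{J'}\int_{J'}H\dd\mu+\frac1{|\nu|}\int_\nu H\dd\mu,
\]
\[
B_{j,\nu}H(x)=\int_\nu\int_{1/2\le|s|\le2}H^\sharp(x-2^jse_\theta,\theta)\dd s\dd\theta .
\]
Let $X_\nu=\sum_j\int D_j^\theta F_j^\nu\dd\theta$. The primitive $F_j^\flat=|\nu|^{-1}\int_{\theta_\nu}^\theta F_j^\nu$ vanishes at both ends of $\nu$. Write $\xi_1^\nu=\xi\cdot e_\theta-(\theta-\theta_\nu)\xi_2$ and integrate the first term by parts in $\theta$. This gives $(\xi_1^\nu/\xi_2^\nu)\widehat X_\nu=\widehat{X'_\nu}$, where
\[
X_\nu'=\sum_j\int_\nu\Bigl(\widetilde D_j^\theta F_j^\flat-\frac{\theta-\theta_\nu}{|\nu|}D_j^\theta F_j^\nu\Bigr)\dd\theta
\]
and $\widetilde D_j^\theta$ is defined with $s\psi'(s)$ in place of $\psi(s)$. By \eqref{marc},
\[
\Bigl\|\sum_\nu X_\nu\Bigr\|_2^2\lesssim N^2\sum_\nu\bigl(\|X_\nu\|_2^2+\|X'_\nu\|_2^2\bigr).
\]
Both $X_\nu(x)$ and $X_\nu'(x)$ are integrals of $g_jg_j'^*$ against complex measures in $(j,y,\theta)$. Their variations are dominated by the measure defining $\sum_jB_{j,\nu}$. So \eqref{holder} gives
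\begin{equation}\label{deep}
\Bigl\|\sum_\nu X_\nu\Bigr\|_2^2\lesssim N^2\sum_\nu\Bigl\|\sum_jB_{j,\nu}(g_jg_j^*)\Bigr\|_2\Bigl\|\sum_jB_{j,\nu}(g'_jg_j'^*)\Bigr\|_2 .
\end{equation}
Let $\ell\in\{10,4t\}$, $u=j-\ell$ and $H_{j,\nu}=B_{j,\nu}(b_ub_u^*)$. We shall prove
\begin{equation}\label{goal}
\sum_\nu\sum_{j,j'}\varphi(H_{j,\nu}H_{j',\nu})\lesssim N^82^{t-\ell}.
\end{equation}
Then the right side of \eqref{deep} is $O(N^{10}2^{-t})$, and summing in $k$ completes the proof.

\emph{Step 2: a pointwise bound.} Put $\bar h(y)=\mu(\nu)^{-1}\int_\nu(z_khz_k^*)(y,\theta)\dd\mu(\theta)$. Let $C$ be a $(u,J')$-cell, where $J'\subset\nu$ is a child of $J$. We claim that $\int_Cb_ub_u^*\le2\int_C\bar h$. If $C$ has no interior point, then $b_u=0$ on $C$. Otherwise, since $2^u|J'|\le\rho_J$, the $(u,J)$-cell containing $(y,\theta')$ is the same for all $\theta'\in\nu$ whenever $(y,\theta)\in C$. Then $z_khz_k^*=\bar h$ on $C$, and Lemma \ref{ridge}(a) proves the claim. In the same way $b_ub_u^*\le\bar h$ for $\theta\in\nu^\circ$, where $b_u=z_ka$.

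Now change variables to $y=x-2^jse_\theta$ in $B_{j,\nu}$. The term belonging to $J'$ is at most a constant times
\[
4^{-j}|J'|^{-1}\int_E\int_{J'}b_ub_u^*\dd\mu\dd y,
\]
where $E$ is the sector with $1/2\le|s|\le2$ and $\theta$ in the middle half of $J'$. As $u\le j-10$, the set $E+3R_{u,J'}$ lies in the sector with $1/4\le|s|\le4$ and $\theta\in J'$. These larger sectors are disjoint and lie in $x+4R_{j,\nu}$. For the last term of $H^\sharp$ we use $2R_{j,\nu}+3R_{u,J'}\subset4R_{j,\nu}$. By \eqref{cover}, the claim and Lemma \ref{corona}(ii),
\begin{equation}\label{bush}
H_{j,\nu}(x)\lesssim2^{(k+1)t}4^{-j}\int_{x+4R_{j,\nu}}\bar h .
\end{equation}
The set $(x+4R_{j,\nu})\times\nu$ meets $O(2^\ell)$ of the $(u,J)$-cells. Summing over these cells $C$ and using Lemma \ref{ridge}(b),
\begin{equation}\label{bush2}
H_{j,\nu}(x)\lesssim N^62^t4^{-\ell}\sum_Cz_{k-1}(1-r_k)z_{k-1}^*\big|_C\lesssim N^62^{t-\ell}.
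\end{equation}
Since $\sum_{j,\nu}\|H_{j,\nu}\|_1\lesssim L$, this proves \eqref{goal} for the terms with $|j-j'|\le3L$.

\emph{Step 3: distant scales.} Let $\nu_*\subset\sigma$ be dyadic intervals of lengths $2^{-4L}$ and $2^{-L}$. Let $q\le k$ be the largest index for which $\nu_*$ lies in some $J_q\in\cS_q$ with $|J_q|\ge2^{-L}$. Then $\nu_*$ is a piece of $J_q$. For $j\in I_\beta$ and a dyadic square $Q$ of side $2^{j-L}$, put $Q^+=Q+5R_{j,\sigma}$. On $Q$ define
\[
M_{j,\nu_*}=2^{2N}4^{-j}\sum_Cz_q|_C\Bigl(\int_{Q^+}h_\beta\Bigr)z_q^*|_C,
\]
where $C$ runs over the $O(4^\ell)$ $(u,J_q)$-cells meeting $Q^+\times\nu_*$. Since $t=o(N)$, we have $\|M_{j,\nu_*}\|_1\lesssim2^{3N-L}\|h_\beta\|_1$.

We claim that $H_{j,\nu}\lesssim M_{j,\nu_*}$ for every $\nu\subset\nu_*$. If $q=k$, this follows from \eqref{bush}. If $q<k$, the members of $\cS_{q+1},\dots,\cS_k$ containing $\nu$ lie in $\sigma$. Write $z_{k-1}=z_qz'$. For $x\in Q$, on the cells in \eqref{bush2}, Lemma \ref{ridge}(c) and the bound $w_J\le2^N|J|$ give
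\[
z'(1-r_k)z'^*\le2(1-r_k)+2(1-z')(1-z')^*\lesssim N\sum_{l=q+1}^kw_l\E_lh_\beta\lesssim2^N4^{-u}\int_{Q^+}h_\beta .
\]
Inserting this in \eqref{bush2} proves the claim.

Let $j'<j-3L$ lie in $I_{\beta'}$. The interval $\nu_*$ is a piece of $[0,1)$, so Lemma \ref{ridge}(a) with $k=-1$ yields
\[
\int_Q\sum_{\nu\subset\nu_*}H_{j',\nu}\lesssim\int_{3Q}\int_{\nu_*}b_{j'-\ell}b_{j'-\ell}^*\dd\mu\dd y\lesssim\mu(\nu_*)\int_{5Q}h_{\beta'} .
\]
By \eqref{pack}, the sum of the right side over all such $j'$ is $O(L^2\mu(\nu_*)|Q|)$. As $M_{j,\nu_*}$ is constant on $Q$,
\[
\sum_\nu\sum_{j'<j-3L}\varphi(H_{j,\nu}H_{j',\nu})\lesssim L^2\sum_{\nu_*,\,j}\mu(\nu_*)\|M_{j,\nu_*}\|_1\lesssim L^32^{3N-L}.
\]
Since $L\ge20N$, this proves \eqref{goal} and Lemma \ref{rest}. \qed

\section{The scalar case}\label{scal}

Let $\M=\mathbb C$ and $0<\varepsilon\le1$, and let $N$ be large in terms of $\varepsilon$. We prove that the function \eqref{X} satisfies $\cN(X)\lesssim N^{1/3+\varepsilon}$. Apply Lemma \ref{corona} with the power of two $t_0\in[N^{1/3},2N^{1/3})$, and let $\cS$ denote the resulting collection. Its subfamilies give a decomposition $T_j=T_j^{\tp}+T_j^{\md}+T_j^{\dep}$ for every power of two $t\in[t_0,N]$, with the same numbers $w_J$.

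\subsection{Packets}
A \emph{$(u,J)$-tile} is a parallelogram on which $y_1$ and $y_2-\theta_Jy_1$ range over dyadic intervals of lengths $2^u$ and $2^u|J|$. Fix $\beta$, write $h=h_\beta$, and let $(\beta-1)L\le u\le(\beta+1)L$. A tile is \emph{heavy} if the average of $h$ on it exceeds $N/w_J$. Let $u_0(y,\theta)$ be the largest $u$ such that $y$ lies in a heavy $(u,J)$-tile with $\theta\in J\in\cS$. If there is none, put $u_0=(\beta-1)L-1$.

Call $F$ \emph{tame at $u$} if $0\le F\le h\one_{\{u_0<u\}}$. Call it \emph{$\gamma$-good at $u$} if $\int_R\int_JF\dd\mu\dd y\le\gamma|R|$ for all $J\in\cS$ and all $(u,J)$-tiles $R$. Both properties persist when $u$ increases or $F\ge0$ decreases. Tame functions are $2N$-good.

If $F$ is tame at $u$, then $F(y,\theta)\le h^{u,J}(y)$ for $\theta\in J$, where $h^{u,J}$ is the restriction of $h$ to the $(u,J)$-tiles that are not heavy. So \eqref{avg} holds with $F$ in place of $b_ub_u^*$. Also $F^\sharp\lesssim2^{(k+1)t}h^{u,J}$, which gives \eqref{bush} with $h^{u,J}$ in place of $\bar h$, and hence the final bound in \eqref{bush2}. For distant scales we can use $F\le h$ and the majorant $2^{2N}4^{-j}\int_{Q^+}h$. Therefore the proof of Lemma \ref{rest}, with $g_j=g_j'=F_j^{1/2}$, shows that
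\begin{equation}\label{srest}
\Bigl\|\sum_j(T_j^{\md}+T_j^{\dep})F_j\Bigr\|_2^2\lesssim2^{-t}\sum_j\|F_j\|_1+2^{-N}
\end{equation}
whenever each $F_j$ is tame at $j-4t$. The term $2^{-N}$ comes from distant scales, and it is absent if all $j$ lie in one block.

A \emph{$\gamma$-packet} is a pair $(I,F)$, where $I\subset I_\beta$ is a dyadic interval of integers with $t_0\le|I|\le N$, and $F$ is tame and $\gamma$-good at $\min I-5|I|$.

\begin{lemma}\label{packet}
If $(I,F)$ is a $\gamma$-packet and $\gamma\ge N^{-30}$, then $T_IF=U+V$ with
\[
\|U\|_2^2\lesssim\gamma N^{2/3}\log^2N\,\|F\|_1,\qquad\|V\|_1\lesssim\|F\|_1 .
\]
\end{lemma}

\begin{proof}
Use the decomposition with $t=|I|$, and put $u=\min I-5t$. By \eqref{srest} only the top part matters. Let
\[
X_J=\sum_{j\in I}\sum_{A\in\cP_{4t}(J)}(T_{j,A}-T_{j,J})F_A,
\]
and let $\Pi_J$ have symbol $\phi(|2^u\xi^J|)$. For these $A$, and for $A=J$, we have $R_{u,J}\subset2^{1-t}R_{j,A}$. So the kernel of $(1-\Pi_J)T_{j,A}$ has $L_1$ norm $O(2^{-t})$, and $\sum_J\|X_J-\Pi_JX_J\|_1\lesssim\|F\|_1$.

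Let $m_I(s)=\sum_{j\in I}\widehat\psi(2^js)$. Up to a constant factor, $m_I'$ is the Fourier transform of $\sum_{j\in I}\rho(2^{-j}|\cdot|)$, which is a difference of two dilates of one bump function. Hence $\|m_I'\|_1\lesssim1$ and $\|m_I'\|_\infty\lesssim2^{\max I}$. Let $v_J(\xi)$ be the variation of $\theta\mapsto m_I(\xi\cdot e_\theta)$ on $J$. Integration by parts in $\theta$ gives
\[
|\widehat X_J(\xi)|\le2v_J(\xi)S_J(\xi),\qquad S_J(\xi)=\sup_{\vartheta\in J}\Bigl|\int_{\theta_J}^\vartheta\omega(\theta)\widehat F(\xi,\theta)\dd\theta\Bigr| .
\]

We claim that $\sum v_J(\xi)^2\lesssim1$, the sum being over the $J$ with $|2^u\xi^J|\le2$. Those with $2^{\max I}|\xi_2^J|\le2^{-t}$ contribute $O(2^{-t}\sum_Jv_J)=O(N2^{-t})$. The others have lengths within a factor $2^{7t+1}$ of each other. They have bounded overlap by Lemma \ref{corona}(i), and the claim follows. The first term of $T^{\tp}$ is localized in the same way, and its Fourier transform is $O(S_{[0,1)})$. It therefore remains to estimate $\sum_J\int\phi(|2^u\xi^J|)^2S_J(\xi)^2\dd\xi$.

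Bisect $J$ repeatedly with respect to $\mu$, obtaining $2^l$ intervals $B$ at stage $l\le l_0=\lceil40\log_2N\rceil$. An initial segment of $J$ consists of at most one interval from each stage and a part of one more interval from stage $l_0$. Thus
\[
S_J^2\lesssim l_0\sum_{l\le l_0}\ \sum_{B\text{ of stage }l}|\widehat{F_B}|^2+2^{-l_0}\mu(J)\int_J|\widehat F|^2\dd\mu .
\]
Let $\pi_J$ be the kernel of $\Pi_J$, a Schwartz bump adapted to $R_{u,J}$. By goodness, for each stage,
\[
\sum_B\|\pi_J*F_B\|_2^2\le\Bigl\||\pi_J|*\int_JF\dd\mu\Bigr\|_2^2\lesssim\gamma\|\one_JF\|_1 .
\]
By tameness, $\|\pi_J*F(\cdot,\theta)\|_2^2\lesssim Nw_J^{-1}\|F(\cdot,\theta)\|_1$ for $\theta\in J$. So $J$ contributes $O((\gamma l_0^2+2^{-l_0}N)\|\one_JF\|_1)$. Finally, each $\theta$ lies in $O(N^{2/3})$ intervals $J$.
\end{proof}

\subsection{Lowering the level}
For a dyadic $I\subset I_\beta$ with $|I|\ge t_0$ and an integer $v$, let $\mathcal W(I,v)$ consist of the maximal dyadic $I'\subset I$ with $t_0\le|I'|\le N$ and $\min I'-5|I'|>v$. These intervals cover all $j\in I$ with $j>v+6t_0$. There are $O(1)$ of each length, hence $O(\log N)$ in all.

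\begin{lemma}\label{lower}
Let $(I,F)$ be a $\gamma$-packet with $\gamma\ge N^{-30}$. Then $T_IF=V+\sum_{I'\subset I}T_{I'}F^{I'}$, where the $(I',F^{I'})$ are $N^{-\varepsilon}\gamma$-packets, $\sum_{I'\ni j}F^{I'}\le F$ for each $j$, and
\[
\sum_{I'}\|F^{I'}\|_1\lesssim\log N\,\|F\|_1,\qquad\|V\|_1\lesssim N^{1/3+\varepsilon/2}\log^2N\,\|F\|_1 .
\]
\end{lemma}

\begin{proof}
Put $\gamma'=N^{-\varepsilon}\gamma$. Let $u$ decrease from $\max I$ to $\min I-5|I|$. As long as there is a $(u,J)$-tile $R$ such that the remaining part of $F$ has mass greater than $\gamma'|R|$ on $R\times J$, select $R$ and remove $R\times J$. Each stage ends, because $F$ is integrable and $\cS$ is finite. Let $v(y,\theta)$ be the stage at which $(y,\theta)$ is first removed, and put $v=\min I-5|I|-1$ if it is never removed. Then $F\one_{\{v<u\}}$ is $\gamma'$-good at $u$. The tiles selected at stage $u$ have total area at most $\|F\one_{\{v=u\}}\|_1/\gamma'$.

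Set $F^{I'}=F\one_{\{I'\in\mathcal W(I,v)\}}$. These are the required packets. Apart from $O(t_0)$ scales for each $(y,\theta)$, which contribute $O(t_0\|F\|_1)$ to $V$, what remains is $\sum_{I''}T_{I''}G^{I''}$. Here $|I''|\ge t_0$, and $G^{I''}$ is the restriction of $F$ to the set where $I''$ is a maximal dyadic subinterval of $\{j\in I:j\le v\}$. In particular, $\sum\|G^{I''}\|_1\lesssim\log N\,\|F\|_1$.

That set is a union of level sets $\{v=u\}$ with $u\ge\max I''$. So $T_{I''}G^{I''}$ is supported in the union of the sets $R+2R_{u,J}$ over the tiles selected at those stages. This union has area $O(\|G^{I''}\|_1/\gamma')$. Since $(I'',G^{I''})$ is a $\gamma$-packet, Lemma \ref{packet} and Cauchy--Schwarz give
\[
\|T_{I''}G^{I''}\|_1\lesssim(\gamma/\gamma')^{1/2}N^{1/3}\log N\,\|G^{I''}\|_1 .\qedhere
\]
\end{proof}

\subsection{The scalar bound in Proposition \ref{key}}
In $T_{I_\beta}h$, the terms with $j\le u_0(y,\theta)$ are supported in the union of the sets $R+2R_{u,J}$ over the heavy tiles. Passing to the maximal heavy tiles for each $J$ shows that this union has area $O(\sum_Jw_J\|h\|_1/N)=O(\|h\|_1)$. Up to $O(t_0\|h\|_1)$ in $L_1$, the other terms add up to
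\[
\sum_IT_I\bigl(h\one_{\{I\in\mathcal W(I_\beta,u_0)\}}\bigr).
\]
This is a sum over $2N$-packets of total mass $O(\log N\,\|h\|_1)$.

Apply Lemma \ref{lower} repeatedly until the level is at most $N^{-20}$. This takes $r=O(1/\varepsilon)$ rounds. The $L_1$ terms, summed over all rounds and all $\beta$, are at most
\[
N^{1/3+\varepsilon/2}(C\log N)^{r+3}\lesssim N^{1/3+\varepsilon}.
\]

It remains to bound the final packets. Fix $t$, and let $F_j$ be the sum of $F$ over the final packets $(I,F)$ with $|I|=t$ and $j\in I$. Then $F_j$ is tame at $j-4t$. It has at most $(C\log N)^{r+1}\le N$ summands, so it is $N^{-19}$-good at $j-4t$. Also $\sum_j\|F_j\|_1\lesssim N$. The middle and deep parts are controlled by \eqref{srest}.

The top part consists of $\sum_jT_{j,[0,1)}(F_j)_{[0,1)}$ and $O(N)$ sums as in \eqref{mid} with $i<4t$. The bound \eqref{mid} also holds for the first sum, with $A$ and $\widehat A$ replaced by $[0,1)$, because $m(0)=0$. In each case $R_{j-4t,J}\subset2R_{j,\widehat A}$, so goodness gives $\|\kappa_{j,\widehat A}*(F_j)_A\|_\infty\lesssim N^{-19}$. Each of these sums therefore has squared $L_2$ norm $O(N^2\cdot N^{-19}\cdot N)$. Adding them, and summing over the $O(\log N)$ values of $t$, we find that the final packets contribute $O(1)$ in $L_2$.

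Hence $\cN(X)\lesssim N^{1/3+\varepsilon}$. This completes the proof of Proposition \ref{key} and of Theorem \ref{scalar}. \qed

\end{document}
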